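\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\osc}{osc}

\title[Singular dispersive sources and the Whitham equation]
{Global solutions of conservation laws with \\ singular dispersive source terms
\\ and the Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Burgers' equation with a nonlocal dispersive source term of order
$\alpha\in(0,1)$. The main example, with $\alpha=1/2$, is Whitham's shallow water
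equation, whose smooth solutions can break in finite time. We first show that every
bounded weak solution without upward jumps satisfies a one-sided H\"older estimate
with exponent $1-\alpha$, up to a logarithm. This replaces Ole\u{\i}nik's inequality,
and the exponent is attained by Whitham's highest wave. With this estimate we
construct global solutions, by vanishing viscosity, for all initial data in $L^2$ or
$L^\infty$. Finally, for $\alpha<2/3$, and so for the Whitham equation, we prove that
the solutions satisfy all entropy inequalities and lose energy only in shocks.
The proofs rest on a smoothing estimate along backward characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the conservation law with a nonlocal source term
\begin{equation}\label{eq:main}
  \pt u+\px\Bigl(\frac{u^2}{2}\Bigr)=Lu,\qquad Lu=-\px(K*u),\qquad t>0,\ x\in\R.
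\end{equation}
The kernel $K$ is real, even, and $C^2$ away from the origin. We assume that
\begin{equation}\label{eq:K}
  |K^{(j)}(x)|\le\kappa|x|^{-\alpha-j},\qquad j=0,1,2,\quad x\ne0,
\end{equation}
for some $\kappa>0$ and $0<\alpha<1$. No sign or monotonicity is required. On bounded
Lipschitz functions the source is given by
\[
  Lg(x)=-\int_\R K'(z)\bigl(g(x-z)-g(x)\bigr)\,dz .
\]
It is a skew-symmetric Fourier multiplier whose symbol is bounded by
$C\kappa|\xi|^\alpha$. The two main examples are the \emph{Whitham equation} \cite{W},
\begin{equation}\label{eq:Whitham}
  \pt u+u\px u+K_W*\px u=0,\qquad \widehat{K_W}(\xi)=\sqrt{\frac{\tanh\xi}{\xi}},
\end{equation}
for which $\alpha=1/2$ (see \cite{EW} for the properties of $K_W$), and the fractional
KdV equations $\pt u+u\px u\pm|D|^{\alpha-1}\px u=0$, for which $K$ is a multiple of
$|x|^{-\alpha}$.

We look for solutions that may contain shocks, and we select them by Lax's condition.

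\begin{defi}\label{def:adm}
Let $I$ be an open interval. A function $u\in L^\infty_\loc(I;L^\infty(\R))$ is an
admissible solution of \eqref{eq:main} on $I$ if
\begin{equation}\label{eq:weak}
  \iint\Bigl(u\,\pt\varphi+\frac{u^2}{2}\px\varphi-u\,L\varphi\Bigr)\,dx\,dt=0
  \qquad\text{for all }\varphi\in C^\infty_c(I\times\R),
\end{equation}
and if, for a.e.~$t\in I$, the one-sided essential limits $u(t,x\pm)$ exist at every
$x$ and satisfy $u(t,x+)\le u(t,x-)$.
\end{defi}

The integral in \eqref{eq:weak} makes sense because $L\varphi\in L^1$. We always use
the representative of $u$ that is weakly-$\star$ continuous in time.

Shallow water equations of this form have a theory of discontinuous solutions when
the source is of order at most zero. Coclite and Karlsen \cite{CK} developed such a
theory for the Degasperis--Procesi equation. Coclite, Karlsen, and Kwon \cite{CKK}
carried it to bounded domains, by extending Vasseur's strong trace theorem \cite{V}
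to bounded sources. The Burgers--Poisson equation was treated by Fellner and
Schmeiser \cite{FS} and by Grunert and Nguyen \cite{GN}. The results closest to ours
are due to M{\ae}hlen and Xue \cite{MX}, who proved well-posedness and one-sided
H\"older estimates when $K'\in L^1$, and to Bressan and Nguyen \cite{BN}, who
constructed global solutions of the Burgers--Hilbert equation ($\alpha=0$). In these
works the source is controlled in a Lebesgue space by the solution, and is handled
as a perturbation. At the other end, for $\alpha>3/2$, dispersive smoothing gives
global weak $L^2$ solutions of the fractional KdV equation; see \cite{LPS}.

Neither mechanism is available for $0<\alpha<1$. The source is unbounded on every
$L^p$ space, it has no maximum principle, and its group velocity vanishes at high
frequencies. As far as we know, no global existence theorem for large data was known
in this range, in any class of solutions.

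Our first result shows that the nonlinearity controls the source by itself. Here and
below, $C$ depends only on $\alpha$ unless we say otherwise, and $\osc$ is the
essential oscillation over $x\in\R$.

\begin{theo}\label{th:1}
Assume \eqref{eq:K}, and let $u$ be an admissible solution on $I$. Let
$[T-\tau,T]\subset I$, put $M=\sup_{T-\tau\le t\le T}\osc u(t)$, and define
\begin{equation}\label{eq:omega}
  \omega(r)=\frac r\tau+\kappa r^{1-\alpha}\log\Bigl(2+\frac{M}{\kappa r^{1-\alpha}}\Bigr).
\end{equation}

{\rm(i)} The limits $u(T,x\pm)$ exist at every $x$, they satisfy
$u(T,x+)\le u(T,x-)$, and
\begin{equation}\label{eq:oleinik}
  u(T,y-)-u(T,x+)\le C\,\omega(y-x)\qquad\text{for all }x<y.
\end{equation}

{\rm(ii)} The jump set $J=\{(t,x):u(t,x+)<u(t,x-)\}$ is contained in countably many
Lipschitz curves $x=X(t)$. On each of them $\dot X=\frac12(u(t,X-)+u(t,X+))$ for
a.e.~$t$ with $(t,X(t))\in J$. The functions $u(t,x\pm)$ are continuous at every
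point outside $J$.

{\rm(iii)} If $u(t,\cdot)$ is continuous for a.e.~$t$, and $[T-\tau,T+\tau]\subset I$, then
\[
  |u(T,y)-u(T,x)|\le C\Bigl(\frac{|y-x|}{\tau}+\kappa|y-x|^{1-\alpha}\Bigr)
  \qquad\text{for all }x,y.
\]
\end{theo}

The proof is in Section \ref{sec:1}. Estimate \eqref{eq:oleinik} takes the place of
Ole\u{\i}nik's inequality \cite{O}. The size of the solution enters it only through a
logarithm, and this is what will give global bounds. By (i) and dominated convergence,
admissible solutions have strong traces on both sides of every Lipschitz curve $x=X(t)$.

To state the second result we need the product $uLu$. Since $K'$ is odd, it is defined
for every bounded $u$ by
\begin{equation}\label{eq:B}
  \langle uLu,\varphi\rangle=-\frac12\iint K'(x-y)\bigl(\varphi(x)-\varphi(y)\bigr)u(x)u(y)\,dx\,dy ,
\end{equation}
and the integral converges absolutely for $\varphi\in C_c^1(\R)$.

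\begin{theo}\label{th:2}
Assume \eqref{eq:K}, and let $u_0\in L^2(\R)$ or $u_0\in L^\infty(\R)$. Then
\eqref{eq:main} has an admissible solution $u$ on $(0,\infty)$ with
$u\in C([0,\infty);L^2_\loc(\R))$ and $u(0)=u_0$. It is a vanishing viscosity limit,
and it satisfies
\begin{equation}\label{eq:enineq}
  \pt\Bigl(\frac{u^2}2\Bigr)+\px\Bigl(\frac{u^3}3\Bigr)\le uLu
  \qquad\text{in }\mathcal D'((0,\infty)\times\R).
\end{equation}

{\rm(i)} If $u_0\in L^2$, then $\norm{u(t)}_{L^2}\le\norm{u_0}_{L^2}$ and
\begin{equation}\label{eq:height}
  \norm{u(t)}_{L^\infty}\le C\Bigl(\norm{u_0}_{L^2}^{2/3}\,t^{-1/3}
  +\kappa^{\frac1{3-2\alpha}}\norm{u_0}_{L^2}^{\frac{2-2\alpha}{3-2\alpha}}\Bigr),\qquad t>0.
\end{equation}
If \eqref{eq:main} has a solution $v\in C([0,T];H^s(\R))$, $s>3/2$, with $v(0)=u_0$,
then $u=v$ on $[0,T]$.

{\rm(ii)} If $u_0\in L^\infty$, then
$\norm{u(t)}_{L^\infty}\le C_1e^{C_1t}(1+\norm{u_0}_{L^\infty})$, where $C_1$ depends
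only on $\alpha$ and $\kappa$. If $u_0$ also has period $P$, then so does $u$, and
\begin{equation}\label{eq:periodic}
  \osc u(t)\le C\Bigl(\frac Pt+\kappa P^{1-\alpha}\Bigr),\qquad t>0.
\end{equation}
\end{theo}

This theorem is proved in Section \ref{sec:2}.

We now turn to the Whitham equation \eqref{eq:Whitham}. Whitham \cite{W} kept the exact
linear dispersion relation of gravity water waves in order to capture two phenomena
that the KdV equation misses: breaking, and a peaked wave of greatest height. Both
have been confirmed. The equation is locally well posed in $H^s$ for $s>3/2$
\cite{EEP}, and Hur \cite{H} proved that smooth solutions can break; see also Saut and
Wang \cite{SW} and Oh and Pasqualotto \cite{OP}. Ehrnstr\"om and Wahl\'en \cite{EW}
constructed the highest periodic wave, and showed that it falls off from its crest
like $|x|^{1/2}$. We refer to \cite{KLPS} for a survey. These results leave open what
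happens after breaking.

Theorem \ref{th:2} continues every such solution for all time. Our last result shows
that the continuation is an entropy solution in the sense used in \cite{CK,CKK}, and
it accounts for all the energy that is lost.

\begin{theo}\label{th:3}
Assume \eqref{eq:K} with $\alpha<2/3$, as holds for the Whitham equation. Let $u$ be
any admissible solution on $I$.

{\rm(i)} For every $\gamma<1/3$, $u(t)$ is bounded in $H^\gamma_\loc(\R)$, locally
uniformly in $t$. For every convex $\eta\in C^2(\R)$, with $q'(u)=u\eta'(u)$,
\begin{equation}\label{eq:entropy}
  \pt\eta(u)+\px q(u)\le\eta'(u)Lu\qquad\text{in }\mathcal D'(I\times\R).
\end{equation}
Here the product is the pairing of $H^{\alpha/2}_\loc$ with $H^{-\alpha/2}_\loc$.

{\rm(ii)} Write $[u](t,x)=u(t,x-)-u(t,x+)$. For every $\varphi\in C_c^\infty(I\times\R)$,
\begin{equation}\label{eq:balance}
  \iint\Bigl(\frac{u^2}2\pt\varphi+\frac{u^3}3\px\varphi\Bigr)dx\,dt
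  +\int\langle uLu,\varphi\rangle\,dt
  =\frac1{12}\int\sum_{x}\varphi(t,x)\,[u]^3(t,x)\,dt .
\end{equation}
If $u\in L^\infty(I;L^2(\R))$, then for all $t_1<t_2$ in $I$,
\begin{equation}\label{eq:global}
  \frac12\norm{u(t_2)}_{L^2}^2+\frac1{12}\int_{t_1}^{t_2}\sum_x[u]^3(t,x)\,dt
  =\frac12\norm{u(t_1)}_{L^2}^2 .
\end{equation}
For periodic $u$ the same identity holds over one period.
\end{theo}

The proof is in Section \ref{sec:3}. We note three consequences for the Whitham equation.

\begin{itemize}
\item The exponent $1/2$ in Theorem \ref{th:1} is optimal, because the highest wave of
\cite{EW} is a continuous admissible solution. Part (iii) of that theorem shows that no
continuous solution, steady or not, has a sharper crest.
\item The bound \eqref{eq:periodic} does not depend on the data. A large periodic wave of
mean zero therefore loses all but a bounded amount of its energy by time $1$. By Theorem
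\ref{th:3} it loses this energy in shocks, so shocks do occur.
\item Since $K_W$ and its derivatives decay rapidly, \eqref{eq:K} holds for every
$\alpha\in[1/2,1)$. Hence \eqref{eq:height} gives
$\limsup_{t\to\infty}\norm{u(t)}_{L^\infty}\le C_\beta\norm{u_0}_{L^2}^\beta$ for every
$\beta\in(0,1/2]$.
\end{itemize}

We do not prove uniqueness after the breaking time, and we do not know whether the
logarithm in \eqref{eq:omega} can be removed.

The idea behind Theorem \ref{th:1} is the following. Along a backward characteristic,
the second differences of a primitive of $u$ decrease at a rate that is quadratic in
the oscillation of $u$ around the characteristic. The source contributes a term that
is only linear in the same oscillation. The source mixes all length scales, so the two
terms cannot be compared at one scale. They can be compared after averaging over all
scales with a suitable weight (Lemmas \ref{lm:Q} and \ref{lm:smooth}).

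Several ingredients are classical. Extremal backward characteristics are due to
Dafermos \cite{D1}. He also used the mass balance between a characteristic and its
translate to prove H\"older continuity for bounded sources \cite{D2}. Bounding second
differences by shifting an optimal path is the usual route to semiconcavity \cite{CS}.
For viscous solutions we replace the path by the adjoint density of Evans \cite{E}.

\section{Proof of Theorem \ref{th:1}}\label{sec:1}

For use in Section \ref{sec:2}, we prove \eqref{eq:oleinik} at the same time for
\begin{equation}\label{eq:visc}
  \pt u+u\px u=Lu+\nu\px^2u,\qquad\nu\ge0.
\end{equation}
In this section a \emph{solution} is an admissible solution if $\nu=0$. If $\nu>0$, it
is a classical solution that is bounded, together with its $x$-derivatives, on
$[T-\tau,T]\times\R$. No constant depends on $\nu$. We write
\[
  \delta_yg(x)=g(x+y)-g(x),\qquad \delta^2_yg(x)=g(x+y)+g(x-y)-2g(x).
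\]

\subsection{The equation along a backward characteristic}
By \eqref{eq:K},
\begin{equation}\label{eq:Kdiff}
  \int_\R|K(z-y)-K(z)|\,dz\le C\kappa|y|^{1-\alpha},\qquad
  \int_\R\bigl(K(z-y)-K(z)\bigr)\,dz=0 .
\end{equation}
Hence
\[
  F(t,x)=\int_\R\bigl(K(z-x)-K(z)\bigr)u(t,z)\,dz
\]
is locally bounded and continuous in $x$, and $\px F=-Lu$ in the sense of
distributions. So there is a locally Lipschitz function $U$ with
\begin{equation}\label{eq:HJ}
  \px U=u,\qquad \pt U+\frac{u^2}2+F=\nu\px u\qquad\text{a.e.}
\end{equation}
The following lemma is essentially contained in \cite{D1}.

\begin{lemm}\label{lm:char}
Let $\nu=0$.

{\rm(a)} For every Lipschitz curve $X$, for a.e.~$t$, and for both signs,
\begin{equation}\label{eq:curve}
  \frac d{dt}U(t,X(t))=\frac12\dot X^2-\frac12\bigl(u(t,X\pm)-\dot X\bigr)^2-F(t,X).
\end{equation}

{\rm(b)} For every $x_0$ there is a Lipschitz curve $X$ on $[T-\tau,T]$ with
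$X(T)=x_0$ and $\dot X=u(t,X-)$ a.e.
\end{lemm}

\begin{proof}
The map $(t,y)\mapsto(t,X(t)+y)$ is bi-Lipschitz. By \eqref{eq:HJ}, for a.e.~$(t,y)$,
\begin{equation}\label{eq:shift}
  \frac d{dt}U(t,X+y)=\frac12\dot X^2-\frac12\bigl(u(t,X+y)-\dot X\bigr)^2-F(t,X+y).
\end{equation}
Integrate in time, average over $0<\pm y<\eps$, and let $\eps\to0$. Dominated
convergence gives (a).

For (b), consider the differential inclusion $\dot X\in[u(t,X+),u(t,X-)]$. Its
right-hand side is a bounded, nonempty, closed interval. It is measurable in $t$, and
for a.e.~$t$ it has a closed graph in $X$. So backward solutions exist from every
point, and uniform limits of solutions are solutions \cite{F}. The backward solutions
from $(T,x_0)$ form a compact set, which is closed under pointwise minima. Let $X$ be
its least element.

Suppose that $\dot X<u(t,X-)$ on a set of positive measure. Then there are $c>0$ and a
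set $A$ of positive measure such that
\[
  u(t,y\pm)\ge\dot X(t)+c\qquad\text{for }t\in A,\quad X(t)-c<y<X(t).
\]
Let $t_1\in(T-\tau,T)$ be a density point of $A$. Let $Y_\eps$ be a backward solution
from $(t_1,X(t_1)-\eps)$, and put $d(s)=(X-Y_\eps)(t_1-s)$. As long as $0<d<c$, we have
$d'(s)\ge c$ when $t_1-s\in A$. At all times $|d'|\le2\sup|u|$. Since $t_1$ is a
density point, there is $s_0>0$, independent of small $\eps$, such that
$\eps+cs/2\le d(s)<c$ for $0\le s\le s_0$. A subsequential limit of $Y_\eps$ is then a
solution that meets $X$ at time $t_1$ and lies strictly to its left just before $t_1$.
Joined to $X|_{[t_1,T]}$, it contradicts the minimality of $X$.
\end{proof}

Put $w(t,x,y)=u(t,x+y)-u(t,x-)$, so that $|w|\le M$ a.e.

\begin{lemm}\label{lm:G}
Let $u$ be a solution and $x_0\in\R$. There are probability measures $\sigma_t$,
$T-\tau\le t\le T$, with $\sigma_T$ the Dirac mass at $x_0$, such that
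\[
  G(t,y)=\int\bigl(U(t,x+y)-U(t,x)\bigr)\,\sigma_t(dx)
\]
is locally Lipschitz and satisfies, for a.e.~$(t,y)$,
\begin{equation}\label{eq:G}
  \pt G=-\int\Bigl[\frac12w(t,x,y)^2
  +\int_\R\bigl(K(z-y)-K(z)\bigr)w(t,x,z)\,dz\Bigr]\sigma_t(dx).
\end{equation}
\end{lemm}

\begin{proof}
By the second formula in \eqref{eq:Kdiff}, the inner integral in \eqref{eq:G} equals
$F(t,x+y)-F(t,x)$.

If $\nu=0$, let $\sigma_t$ be the Dirac mass at the point $X(t)$ given by Lemma
\ref{lm:char}(b). Subtract \eqref{eq:curve}, with the minus sign, from \eqref{eq:shift}.

If $\nu>0$, then by \eqref{eq:HJ} the function $\Gamma=U(t,x+y)-U(t,x)$ satisfies
\[
  \pt\Gamma+u\,\px\Gamma-\nu\px^2\Gamma=-\frac12w(t,x,y)^2-\bigl(F(t,x+y)-F(t,x)\bigr).
\]
Let $\sigma$ be the fundamental solution of the backward equation
$\pt\sigma+\px(u\sigma)+\nu\px^2\sigma=0$ with pole at $(T,x_0)$. It is a probability
density for $t<T$. Integrating the last identity against it gives \eqref{eq:G}.
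\end{proof}

For $y>0$ we define
\[
  D(t,y)=G(t,y)+G(t,-y),\qquad
  E(t,y)^2=\frac12\int\bigl(w(t,x,y)^2+w(t,x,-y)^2\bigr)\sigma_t(dx),
\]
with $E\ge0$. Then $D(t,0)=0$, $D(T,y)=\delta_y^2U(T,x_0)$, and $E\le M$. Moreover,
$\py D=\int(w(t,x,y)-w(t,x,-y))\,\sigma_t(dx)$. Together with \eqref{eq:G}, this gives
\begin{equation}\label{eq:D}
  \pt D=-E^2+Q,\qquad|\py D|\le2E,
\end{equation}
where
\[
  Q(t,y)=-\iint\delta_y^2K(z)\,w(t,x,z)\,dz\,\sigma_t(dx).
\]

\subsection{Smoothing along the characteristic}
We measure the oscillation at scale $\lambda>0$ by
\[
  N(t,\lambda)^2=\int_0^\infty m(\theta)E(t,\lambda\theta)^2\,d\theta,\qquad
  m(\theta)=\min\{\theta^{-\alpha},\theta^{-3-\alpha}\}.
\]
Since $0<\alpha<1$, we have $\int_0^\infty(1+\theta^2)m(\theta)\,d\theta<\infty$. In
particular, $N\le CM$.

\begin{lemm}\label{lm:Q}
For a.e.~$t$ and all $\lambda>0$,
\[
  \int_0^\infty m(\theta)|Q(t,\lambda\theta)|\,d\theta\le C\kappa\lambda^{1-\alpha}N(t,\lambda).
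\]
\end{lemm}

\begin{proof}
For $y,z>0$, \eqref{eq:K} gives $|\delta_y^2K(\pm z)|\le C\kappa\,k(y,z)$, where
\[
  k(y,z)=\begin{cases}
    z^{-\alpha}+|z-y|^{-\alpha},&z\le2y,\\
    y^2z^{-2-\alpha},&z>2y.
  \end{cases}
\]
Hence $|Q(t,y)|\le C\kappa\int_0^\infty k(y,z)E(t,z)\,dz$. As $k$ is homogeneous of
degree $-\alpha$,
\[
  \int_0^\infty m(\theta)|Q(t,\lambda\theta)|\,d\theta
  \le C\kappa\lambda^{1-\alpha}\int_0^\infty\widetilde m(\zeta)E(t,\lambda\zeta)\,d\zeta,
  \qquad\widetilde m(\zeta)=\int_0^\infty m(\theta)k(\theta,\zeta)\,d\theta .
\]
The values of $m$ on $[\zeta/2,2\zeta]$ are comparable with each other, and
$|\zeta-\theta|^{-\alpha}\le\zeta^{-\alpha}$ for $\theta\ge2\zeta$. Therefore
\[
  \widetilde m(\zeta)\le\zeta^{-2-\alpha}\int_0^{\zeta/2}m(\theta)\theta^2\,d\theta
  +C\zeta^{-\alpha}\int_{\zeta/2}^\infty m(\theta)\,d\theta
  \le C\min\{\zeta^{-\alpha},\zeta^{-2-\alpha}\}.
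\]
It follows that $\widetilde m^2/m\le C\min\{\zeta^{-\alpha},\zeta^{-1-\alpha}\}$, which
is integrable on $(0,\infty)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next estimate is the key step. It does not involve the size of the solution.

\begin{lemm}\label{lm:smooth}
Let $[t_1,t_2]$ be an interval on which \eqref{eq:D} holds. Let $\Lambda$ be Lipschitz
on $[t_1,t_2]$, positive inside, and zero at both ends. Then
\[
  \int_{t_1}^{t_2}N(t,\Lambda(t))^2\,dt
  \le C\int_{t_1}^{t_2}\bigl(\dot\Lambda^2+\kappa^2\Lambda^{2-2\alpha}\bigr)\,dt .
\]
\end{lemm}

\begin{proof}
Put $\Phi(t)=\int_0^\infty m(\theta)D(t,\Lambda(t)\theta)\,d\theta$. We have
$|\py D|\le2M$ and $|\pt D|\le M^2+C\kappa My^{1-\alpha}$. So $\Phi$ is Lipschitz, and
it vanishes at $t_1$ and $t_2$. The map $(t,\theta)\mapsto(t,\Lambda(t)\theta)$ is
locally bi-Lipschitz for $t_1<t<t_2$, so the chain rule holds a.e. By \eqref{eq:D},
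the Cauchy--Schwarz inequality, and Lemma \ref{lm:Q},
\begin{align*}
  \dot\Phi&=\int_0^\infty m(\theta)\bigl(\dot\Lambda\,\theta\,\py D-E^2+Q\bigr)(t,\Lambda\theta)\,d\theta\\
  &\le C|\dot\Lambda|N-N^2+C\kappa\Lambda^{1-\alpha}N
  \le-\frac12N^2+C\bigl(\dot\Lambda^2+\kappa^2\Lambda^{2-2\alpha}\bigr),
\end{align*}
where $N=N(t,\Lambda(t))$. Now integrate over $[t_1,t_2]$.
\end{proof}

\begin{lemm}\label{lm:avg}
Let $u$ be a solution. For all $x_0\in\R$ and $r>0$,
\begin{equation}\label{eq:avg}
  \int_0^1\delta^2_{r\theta}U(T,x_0)\,d\theta\le C\,r\,\omega(r).
\end{equation}
\end{lemm}

\begin{proof}
Let $\tau_r=\min\{\tau,r^\alpha/\kappa\}$. On $[T-\tau_r,T]$ put
\[
  \lambda(t)=\frac{r\,(t-T+\tau_r)}{\tau_r},\qquad
  \Psi(t)=\int_0^1D(t,\lambda(t)\theta)\,d\theta .
\]
Then $\Psi(T-\tau_r)=0$, and $\Psi(T)$ is the left-hand side of \eqref{eq:avg}. We use
\eqref{eq:D}, the inequality $2\dot\lambda E-E^2\le\dot\lambda^2$, and Lemma \ref{lm:Q}.
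Since $m\ge1$ on $(0,1)$, we obtain
\begin{equation}\label{eq:Psi}
  \Psi(T)\le\frac{r^2}{\tau_r}+C\kappa r^{1-\alpha}\int_{T-\tau_r}^TN(t,\lambda(t))\,dt .
\end{equation}

For $0<s\le\tau_r/2$, let $\Lambda=\lambda$ on $[T-\tau_r,T-s]$, and let $\Lambda$
decrease affinely to zero on $[T-s,T]$. We have
$\kappa^2r^{2-2\alpha}\tau_r\le r^2/\tau_r$, so Lemma \ref{lm:smooth} gives
\[
  \int_{T-\tau_r}^{T-s}N(t,\lambda(t))^2\,dt\le\frac{Cr^2}s,
  \qquad\text{and hence}\qquad
  \int_{T-2s}^{T-s}N(t,\lambda(t))\,dt\le Cr .
\]
Apply this with $s=2^{-j}\tau_r$ for $1\le j\le n$, where
$n=\lceil\log_2(2+M\tau_r/r)\rceil$. The remaining interval has length $2^{-n}\tau_r$.
There we use $N\le CM$ and $2^{-n}\tau_rM\le r$. The result is
\[
  \int_{T-\tau_r}^TN(t,\lambda(t))\,dt\le Cr\log\Bigl(2+\frac{M\tau_r}r\Bigr)
  \le Cr\log\Bigl(2+\frac M{\kappa r^{1-\alpha}}\Bigr).
\]
Insert this in \eqref{eq:Psi}, and note that $r^2/\tau_r\le r^2/\tau+\kappa r^{2-\alpha}$.
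\end{proof}

\subsection{From averages to pointwise bounds}
The function $\omega$ is increasing, and
$\omega(2^{-j}r)\le(1+j)2^{-j(1-\alpha)}\omega(r)$. So it satisfies
$\sum_{j\ge1}\omega(2^{-j}r)\le C\omega(r)$, and the next lemma applies to
$\mu=C\omega$.

\begin{lemm}\label{lm:barrier}
Let $V:\R\to\R$ be Lipschitz and let $\mu>0$ be nondecreasing on $(0,\infty)$. Suppose
that $\int_0^1\delta^2_{r\theta}V(x)\,d\theta\le r\mu(r)$ for all $x$ and $r>0$. If $V$
is differentiable at $a$ and $b$, with $a<b$, then
\[
  V'(b)-V'(a)\le20\sum_{j\ge1}\mu\bigl(2^{-j}(b-a)\bigr).
\]
\end{lemm}

\begin{proof}
We first show that
\begin{equation}\label{eq:second}
  \delta_R^2V(c)\le20R\,\mu(R)\qquad\text{for all }c\in\R,\ R>0 .
\end{equation}
Subtracting an affine function, we may assume $V(c\pm R)=0$. On $[c-R,c+R]$ put
$d(x)=R-|x-c|$ and $B(x)=\sqrt{R\,d(x)}$. Fix an interior point $x$ and let $r=d(x)$.
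The function $d$ lies below an affine function of slope $\pm1$ that agrees with it at
$x$. Hence
\[
  \int_0^1\delta^2_{r\theta}B(x)\,d\theta
  \le\sqrt{Rr}\int_0^1\bigl(\sqrt{1+\theta}+\sqrt{1-\theta}-2\bigr)\,d\theta\le-\frac r9 .
\]
So $W=V+10\mu(R)B$ satisfies $\int_0^1\delta^2_{r\theta}W(x)\,d\theta<0$, and $x$ is
not a minimum point of $W$ on $[c-R,c+R]$. The minimum is therefore at an endpoint, and
$W(c)\ge0$. This is \eqref{eq:second}.

Now let $h_j=2^{-j}(b-a)$ and let $S=(V(b)-V(a))/(b-a)$. Telescoping the difference
quotients with steps $h_j$, we find
\[
  V'(b)-S=\sum_{j\ge1}\frac{\delta^2_{h_j}V(b-h_j)}{2h_j},\qquad
  S-V'(a)=\sum_{j\ge1}\frac{\delta^2_{h_j}V(a+h_j)}{2h_j}.
\]
Add these identities and use \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
(i) By Lemmas \ref{lm:avg} and \ref{lm:barrier}, $u(T,b)-u(T,a)\le C\omega(b-a)$ for
all $a<b$ outside a null set. Since $\omega(0+)=0$, the essential upper and lower limits
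agree on each side of every point, and $u(T,x+)\le u(T,x-)$. Letting $a\downarrow x$ and
$b\uparrow y$ gives \eqref{eq:oleinik}. This argument also applies when $\nu>0$. For
later use we note that, for all $x$ and $r>0$,
\begin{equation}\label{eq:sandwich}
  \frac1r\int_x^{x+r}u(T,z)\,dz-C\omega(r)\le u(T,x+)\le u(T,x-)
  \le\frac1r\int_{x-r}^xu(T,z)\,dz+C\omega(r).
\end{equation}

(ii) On a compact time interval we can use a single modulus $\omega$. The averages in
\eqref{eq:sandwich} are continuous in $(T,x)$. Outside $J$ they have the same limit as
$r\to0$. This proves the continuity statement, and it implies
$u\in C(I;L^2_\loc(\R))$.

To cover $J$ we use the standard argument for semiconcave functions \cite{CS}. Work in
a compact rectangle. There $J$ is the union, over rational $a$ and rational $c>0$, of
the sets
\[
  J_{a,c}=\{u(t,x+)\le a-2c,\ u(t,x-)\ge a+2c\}.
\]
Choose $r_0$ with $C\omega(r_0)\le c$, and put $\widetilde U=U-ax$. If
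$(t_0,x_0)\in J_{a,c}$, then \eqref{eq:oleinik} gives
\[
  \widetilde U(t_0,x)\le\widetilde U(t_0,x_0)-c|x-x_0|\qquad\text{for }|x-x_0|\le r_0 .
\]
Apply this at two points $(t_0,x_0)$, $(t_1,x_1)$ of $J_{a,c}$ with $|x_1-x_0|\le r_0$,
and add. We get $c|x_1-x_0|\le\operatorname{Lip}(U)|t_1-t_0|$. So the part of $J_{a,c}$
in a vertical strip of width $r_0$ lies on a Lipschitz curve $x=X(t)$. Comparing the
two signs in \eqref{eq:curve} gives $|u(t,X-)-\dot X|=|u(t,X+)-\dot X|$ a.e. At jump
points this is the stated formula for $\dot X$.

(iii) Now $\dot X=u(t,X)$ is a Carath\'eodory equation. It has a solution through
$(T,x_0)$ on all of $[T-\tau,T+\tau]$, so \eqref{eq:D} holds on that interval. In the
proof of Lemma \ref{lm:avg}, extend $\lambda$ by even reflection about $T$ and use this
extension as $\Lambda$. Lemma \ref{lm:smooth} gives
$\int_{T-\tau_r}^TN(t,\lambda)^2\,dt\le Cr^2/\tau_r$, so the integral in
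\eqref{eq:Psi} is at most $Cr$. Hence \eqref{eq:avg} holds with
$r/\tau+\kappa r^{1-\alpha}$ in place of $\omega(r)$. Lemma \ref{lm:barrier} then gives
the upper bound on $u(T,y)-u(T,x)$ for $x<y$. The lower bound follows by applying the
upper bound to $u(-t,-x)$, which is also a continuous solution because $K$ is even.
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:2}

\subsection{Bounds on the height}
We shall use the elementary inequality
\begin{equation}\label{eq:young}
  a\log(2+M/a)\le\eps M+C_\eps a,\qquad a>0,\quad M\ge0,\quad\eps>0.
\end{equation}

\begin{lemm}\label{lm:height}
Let $u$ be a bounded solution on $[t_0,t_1]$, in the sense of Section \ref{sec:1}, with
$\nu\ge0$. The following bounds hold for $t_0<t\le t_1$, with $s=t-t_0$.

{\rm(a)} $\norm{u(t)}_{L^\infty}\le C_1e^{C_1s}(1+\norm{u(t_0)}_{L^\infty})$, where
$C_1=C_1(\alpha,\kappa)$.

{\rm(b)} If the $L^2$ norm of $u$ is at most $e_0>0$ throughout $[t_0,t_1]$, then
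\[
  \norm{u(t)}_{L^\infty}\le C\Bigl(e_0^{2/3}s^{-1/3}
  +\kappa^{\frac1{3-2\alpha}}e_0^{\frac{2-2\alpha}{3-2\alpha}}\Bigr).
\]

{\rm(c)} If $u$ has period $P$, then $\osc u(t)\le C(P/s+\kappa P^{1-\alpha})$.
\end{lemm}

\begin{proof}
(a) Let $M_*$ be the supremum of $\norm{u(t')}_{L^\infty}$ over $t_0\le t'\le t$. Apply
Lemma \ref{lm:G} with $T=t$ and $\tau=s$. By \eqref{eq:G} and \eqref{eq:Kdiff},
$\pt G\le C\kappa M_*|y|^{1-\alpha}$. Take $y=\pm s$. Since $x_0$ is arbitrary, every
average of $u(t)$ over an interval of length $s$ is bounded in modulus by
$\norm{u(t_0)}_{L^\infty}+C\kappa s^{1-\alpha}M_*$. Now \eqref{eq:sandwich} with $r=s$
and \eqref{eq:young} give
\[
  \norm{u(t)}_{L^\infty}\le\norm{u(t_0)}_{L^\infty}+C(1+\kappa s^{1-\alpha})
  +\Bigl(\frac14+C\kappa s^{1-\alpha}\Bigr)M_* .
\]
Choose $s_*=s_*(\alpha,\kappa)$ with $C\kappa s_*^{1-\alpha}=1/4$. Taking the supremum
over $s\le s_*$, we find $\norm{u(t)}_{L^\infty}\le2\norm{u(t_0)}_{L^\infty}+C$ for
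these $s$. Iteration gives (a).

(b) Averages over intervals of length $r$ are bounded by $e_0r^{-1/2}$. Use
\eqref{eq:sandwich} with $\tau=s/2$, and then \eqref{eq:young}. For every $r>0$,
\[
  \norm{u(t)}_{L^\infty}\le\frac14\sup_{t-s/2\le t'\le t}\norm{u(t')}_{L^\infty}
  +C\Bigl(\frac{e_0}{\sqrt r}+\frac rs+\kappa r^{1-\alpha}\Bigr).
\]
Take $r=\min\{(e_0s)^{2/3},(e_0/\kappa)^{2/(3-2\alpha)}\}$. Then the last term is
bounded by an expression $b(s)$ of the form stated in (b). The function $b$ is positive
and decreasing, and $b(s/2)\le2b(s)$. So the finite number
\[
  \Theta=\sup_{t_0<t\le t_1}\frac{\norm{u(t)}_{L^\infty}}{b(t-t_0)}
\]
satisfies $\Theta\le\Theta/2+1$. This proves (b).

(c) By periodicity and \eqref{eq:oleinik}, $\osc u(t)\le C\omega(P)$. With $\tau=s/2$
and \eqref{eq:young}, this gives
\[
  \osc u(t)\le\frac14\sup_{t-s/2\le t'\le t}\osc u(t')+C\Bigl(\frac Ps+\kappa P^{1-\alpha}\Bigr).
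\]
We conclude as in (b).
\end{proof}

\subsection{Existence proof}
Let $\rho\in C_c^\infty(-1,1)$ be nonnegative, even, nonincreasing on $(0,1)$, and of
integral one. Put $\rho_\eps(x)=\eps^{-1}\rho(x/\eps)$. For $0<\nu\le1$ we solve
\eqref{eq:visc} with initial data $u_0*\rho_\nu$.

The heat kernel $H_t$ satisfies $\norm{\px H_t}_{L^1}\le Ct^{-1/2}$ and
$\norm{LH_t}_{L^1}\le C\kappa t^{-\alpha/2}$. The usual contraction argument for
Duhamel's formula therefore gives a unique local solution $u_\nu$. It is bounded with
all its derivatives, and it continues as long as its $L^\infty$ norm stays finite. It
lies in every $H^k$ if $u_0\in L^2$, and it is periodic if $u_0$ is periodic. By Lemma
\ref{lm:height}(a), $u_\nu$ is global.

Multiplying the equation by $u_\nu$ gives
\begin{equation}\label{eq:viscen}
  \pt\Bigl(\frac{u_\nu^2}2\Bigr)+\px\Bigl(\frac{u_\nu^3}3\Bigr)
  =u_\nu Lu_\nu+\nu\px^2\Bigl(\frac{u_\nu^2}2\Bigr)-\nu(\px u_\nu)^2 .
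\end{equation}
If $u_0\in L^2$, then skew-symmetry gives $\norm{u_\nu(t)}_{L^2}\le\norm{u_0}_{L^2}$. By
Lemma \ref{lm:height}, the functions $u_\nu$ satisfy all the bounds stated in Theorem
\ref{th:2}, uniformly in $\nu$.

Fix $0<t_0<t_1$. On $[t_0,t_1]$ the functions $u_\nu$ are uniformly bounded, and they
satisfy \eqref{eq:oleinik} with a common modulus $\omega$. Since $|a|=2a^+-a$, we have,
for every bounded interval $A$ and $h>0$,
\[
  \int_A|\delta_hu_\nu(t,x)|\,dx\le C|A|\,\omega(h)+2h\norm{u_\nu(t)}_{L^\infty}.
\]
So the functions $u_\nu(t)$, $t_0\le t\le t_1$, lie in a compact subset of
$L^2_\loc(\R)$. For $\varphi\in C_c^\infty(\R)$ we have $L\varphi\in L^1\cap L^2$. Hence
the equation shows that $t\mapsto\int u_\nu\varphi\,dx$ is Lipschitz on $[0,t_1]$,
uniformly in $\nu$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a
subsequence converges to some $u$ in $C([t_0,t_1];L^2_\loc)$ for all $0<t_0<t_1$, and a.e.

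The bounds of Theorem \ref{th:2} pass to the limit. Dominated convergence gives
\eqref{eq:weak}, and with \eqref{eq:B} and \eqref{eq:viscen} it gives
\eqref{eq:enineq}. The one-sided estimate also passes to the limit. As in the proof of
Theorem \ref{th:1}(i), it implies that $u(t)$ has one-sided limits and no upward jumps.
Thus $u$ is admissible.

It remains to check the initial condition. The uniform Lipschitz bound in time shows
that $u(t)\to u_0$ in $\mathcal D'(\R)$ as $t\to0$. If $u_0\in L^2$, the inequality
$\norm{u(t)}_{L^2}\le\norm{u_0}_{L^2}$ makes this convergence strong in $L^2$. If
$u_0\in L^\infty$, then \eqref{eq:viscen}, \eqref{eq:B}, and the uniform bound give
\[
  \int\varphi\,u(t)^2\,dx\le\int\varphi\,u_0^2\,dx+C't,\qquad 0<t\le1,
\]
for each $0\le\varphi\in C_c^\infty(\R)$, with $C'$ independent of $t$. So the
convergence is strong in $L^2_\loc$.

\subsection{Agreement with classical solutions}
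We use the relative entropy argument of Dafermos \cite{D3} and DiPerna. Let $v$ be as in
Theorem \ref{th:2}(i). Since $L$ maps $H^1$ to $L^2$, we have $v\in C^1([0,T];L^2)$.
Also $\px v$ is bounded, and $\norm{v(t)}_{L^2}=\norm{u_0}_{L^2}$. By density, $v$ can
be used as a test function for $u$ at positive times. The nonlocal terms cancel, and
\[
  \frac d{dt}\int uv\,dx=\int\Bigl(\frac{u^2}2-uv\Bigr)\px v\,dx=\frac12\int(u-v)^2\px v\,dx .
\]
Together with $\norm{u(t)}_{L^2}\le\norm{u_0}_{L^2}$, this yields
\[
  \norm{u(t)-v(t)}_{L^2}^2\le\int_0^t\norm{\px v(t')}_{L^\infty}\norm{u(t')-v(t')}_{L^2}^2\,dt' .
\]
Gronwall's inequality gives $u=v$. Theorem \ref{th:2} is proved.\qed

\section{Entropy and energy for the Whitham equation}\label{sec:3}

In this section we prove Theorem \ref{th:3}. Since $\alpha<2/3$, we can fix $s$ with
$1/3<s<1-\alpha$. Let $u$ be admissible, and restrict $t$ to a compact subinterval of
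$I$. By Theorem \ref{th:1}, there is $C_0>0$ such that $g=u(t,\cdot+)$ satisfies
\begin{equation}\label{eq:g}
  |g|\le C_0,\qquad g(y)-g(x)\le C_0(y-x)^s\quad\text{for }0<y-x\le1 .
\end{equation}
Constants in this section may depend on $C_0$, $s$, $\kappa$, $\eta$, and the bounded
interval under consideration. The first step is to show that all the cubic variation
of such a function lies in its jumps.

\begin{lemm}\label{lm:cubic}
Let $g$ be right-continuous and satisfy \eqref{eq:g}. For every bounded interval $A$,
\begin{equation}\label{eq:besov}
  \int_A|\delta_hg|^3\,dx\le C|h|,\qquad|h|\le1 .
\end{equation}
For every $\varphi\in C_c(\R)$,
\begin{equation}\label{eq:cubic}
  \lim_{h\to0}\frac1h\int\varphi\,(\delta_hg)^3\,dx=-\sum_x\varphi(x)\bigl(g(x-)-g(x+)\bigr)^3 .
\end{equation}
\end{lemm}

\begin{proof}
For $0<r\le1$ put
\[
  g_r(x)=\inf_{y\le x}\bigl\{g(y)+C_0r^{s-1}(x-y)\bigr\}.
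\]
Splitting $[y,x]$ into steps of length at most $r$, we see that
$g(x)-g(y)\le C_0r^s(1+(x-y)/r)$. Hence $g-C_0r^s\le g_r\le g$. Moreover,
$g_r(x)-C_0r^{s-1}x$ is nonincreasing. So the total variation of $g_r$ on $A$ is at
most $Cr^{s-1}$.

Let $\Delta_j$ be the increments of $g$ over any family of nonoverlapping subintervals
of $A$. If $|\Delta_j|>2C_0r^s$, the corresponding increment of $g_r$ exceeds $C_0r^s$
in modulus. This can happen for at most $C/r$ indices. In other words,
$\#\{j:|\Delta_j|>\beta\}\le C\beta^{-1/s}$ for $0<\beta\le2C_0$. Summing over dyadic
ranges of $|\Delta_j|$, and using $1/s<3$, we obtain
\begin{equation}\label{eq:small}
  \sum_{|\Delta_j|\le\beta}|\Delta_j|^3\le C\beta^{3-1/s},\qquad0<\beta\le2C_0 .
\end{equation}
By shrinking the intervals, we get the same bounds with the jumps of $g$ in place of
the $\Delta_j$.

For $h>0$,
\[
  \frac1h\int\varphi\,(\delta_hg)^3\,dx
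  =\frac1h\int_0^h\sum_{j\in\mathbb Z}\varphi(a+jh)\bigl(\delta_hg(a+jh)\bigr)^3\,da .
\]
The same identity with absolute values, and \eqref{eq:small} with $\beta=2C_0$, give
\eqref{eq:besov}.

Now fix a small $\beta$. A neighborhood of the support of $\varphi$ contains only
finitely many jumps larger than $\beta/2$. Since $g$ has one-sided limits everywhere,
for small $h$ every grid interval there that avoids these jumps has increment at most
$\beta$ in modulus. By \eqref{eq:small}, such intervals contribute
$O(\beta^{3-1/s})$. On an interval that contains one of the large jumps in its
interior, the increment tends to $g(x+)-g(x-)$. Letting $h\to0$ and then $\beta\to0$
proves \eqref{eq:cubic} for $h>0$. The case $h<0$ follows by the substitution
$x\mapsto x+|h|$.
\end{proof}

Below, a subscript $\eps$ denotes convolution with $\rho_\eps$ in $x$. By
\eqref{eq:weak}, $u_\eps$ is locally Lipschitz and
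\begin{equation}\label{eq:moll}
  \pt u_\eps+\frac12\px(u^2)_\eps=Lu_\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:3}]
(i) By \eqref{eq:besov} and H\"older's inequality,
\begin{equation}\label{eq:L2}
  \int_A|\delta_hu(t,x)|^2\,dx\le C|h|^{2/3}.
\end{equation}
So $u(t)$ is bounded in $H^\gamma_\loc$ for every $\gamma<1/3$. Fix
$\gamma\in(\alpha/2,1/3)$. The functions $u_\eps(t)$ and $\eta'(u_\eps(t))$ are bounded
in $L^\infty\cap H^\gamma_\loc$ and converge in $L^2_\loc$. Hence they converge in
$H^{\alpha/2}_\loc$.

The symbol of $L$ is $O(|\xi|^\alpha)$, and its kernel is integrable away from the
origin. Splitting $u_\eps$ with a cutoff function, we conclude that
$Lu_\eps(t)\to Lu(t)$ in $H^{-\alpha/2}_\loc$. All bounds are uniform in $t$. Therefore
$\eta'(u)Lu$ is well defined, and it is the limit of $\eta'(u_\eps)Lu_\eps$ in
$\mathcal D'(I\times\R)$. For $\eta(u)=u^2/2$ it agrees with \eqref{eq:B}.

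Put $R_\eps=\frac12\bigl((u^2)_\eps-u_\eps^2\bigr)\ge0$. Multiplying \eqref{eq:moll} by
$\eta'(u_\eps)$ gives
\[
  \pt\eta(u_\eps)+\px\bigl(q(u_\eps)+\eta'(u_\eps)R_\eps\bigr)-\eta'(u_\eps)Lu_\eps
  =\eta''(u_\eps)R_\eps\,\px u_\eps .
\]
We have $R_\eps\le\frac12\int\rho_\eps(h)(\delta_hu)^2\,dh$, so \eqref{eq:L2} gives
$\int_AR_\eps\,dx\le C\eps^{2/3}$. By \eqref{eq:g},
\[
  \px u_\eps=\int_0^\eps|\rho_\eps'(h)|\bigl(u(t,x+h)-u(t,x-h)\bigr)\,dh\le C\eps^{s-1}.
\]
As $\eta''\ge0$, the positive part of $\eta''(u_\eps)R_\eps\px u_\eps$ is
$O(\eps^{s-1/3})$ in $L^1_\loc$. It tends to zero, and \eqref{eq:entropy} follows.

(ii) We follow the computation of Duchon and Robert \cite{DR}. Expanding the cube gives
\[
  \int\rho_\eps'(h)(\delta_hu)^3\,dh=-\px(u^3)_\eps+3u\,\px(u^2)_\eps-3u^2\px u_\eps .
\]
Use the Lipschitz test function $\varphi u_\eps$ in \eqref{eq:weak}, and substitute
\eqref{eq:moll}. With the last identity, we obtain
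\begin{multline*}
  \iint\Bigl(uu_\eps\,\pt\varphi+\Bigl(\frac{u^2u_\eps}2+\frac{(u^3)_\eps}6\Bigr)\px\varphi
  +u\bigl(\varphi Lu_\eps-L(\varphi u_\eps)\bigr)\Bigr)\,dx\,dt\\
  =\frac16\iint h\rho_\eps'(h)\Bigl(\frac1h\int\varphi\,(\delta_hu)^3\,dx\Bigr)\,dh\,dt .
\end{multline*}
The commutator on the left is
\[
  \bigl(\varphi Lu_\eps-L(\varphi u_\eps)\bigr)(x)
  =-\int K'(x-y)\bigl(\varphi(x)-\varphi(y)\bigr)u_\eps(y)\,dy .
\]
By dominated convergence and \eqref{eq:B}, the left-hand side tends to twice the
left-hand side of \eqref{eq:balance}. On the right, $-h\rho_\eps'(h)$ is a probability
density supported in $[-\eps,\eps]$. By Lemma \ref{lm:cubic} and dominated convergence
in $t$, the right-hand side tends to $\frac16\int\sum_x\varphi[u]^3\,dt$. This proves
\eqref{eq:balance}.

Since $u\in C(I;L^2_\loc)$, we may integrate \eqref{eq:balance} between any two times
$t_1<t_2$, with a test function $\varphi(x)$. Suppose first that
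$u\in L^\infty(I;L^2)$. Take $\varphi(x)=\chi(x/R)$, where $\chi$ is an even cutoff
function that equals one near the origin and is nonincreasing in $|x|$. Then
\[
  \Bigl|\int u^3\varphi'\,dx\Bigr|\le\frac CR\norm u_{L^\infty}\norm u_{L^2}^2,\qquad
  |\langle uLu,\varphi\rangle|\le CR^{-\alpha}\norm u_{L^2}^2 .
\]
Letting $R\to\infty$ and using monotone convergence gives \eqref{eq:global}.

Finally, suppose that $u$ has period $P$. Choose $\varphi\in C_c^\infty(\R)$ with
$\sum_{k\in\mathbb Z}\varphi(x+kP)=1$. Then $\int\varphi f\,dx=\int_0^Pf\,dx$ and
$\int\varphi'f\,dx=0$ for every bounded $P$-periodic $f$. In particular,
$\int u^3\varphi'\,dx=0$, and
\[
  \int\bigl(\varphi(x)-\varphi(x-z)\bigr)u(x)u(x-z)\,dx=0\qquad\text{for every }z .
\]
By \eqref{eq:B}, $\langle uLu,\varphi\rangle=0$. This gives \eqref{eq:global} over one
period and completes the proof.
\end{proof}

\begin{thebibliography}{99}

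\bibitem{BN}
A.~Bressan and K.~T. Nguyen.
\newblock Global existence of weak solutions for the Burgers--Hilbert equation.
\newblock {\em SIAM J. Math. Anal.}, 46:2884--2904, 2014.

\bibitem{CS}
P.~Cannarsa and C.~Sinestrari.
\newblock {\em Semiconcave functions, Hamilton--Jacobi equations, and optimal control}.
\newblock Birkh\"auser, Boston, 2004.

\bibitem{CK}
G.~M. Coclite and K.~H. Karlsen.
\newblock On the well-posedness of the Degasperis--Procesi equation.
\newblock {\em J. Funct. Anal.}, 233:60--91, 2006.

\bibitem{CKK}
G.~M. Coclite, K.~H. Karlsen, and Y.-S. Kwon.
\newblock Initial-boundary value problems for conservation laws with source terms and
the Degasperis--Procesi equation.
\newblock arXiv:0811.0549, 2008.

\bibitem{D1}
C.~M. Dafermos.
\newblock Generalized characteristics and the structure of solutions of hyperbolic
conservation laws.
\newblock {\em Indiana Univ. Math. J.}, 26:1097--1119, 1977.

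\bibitem{D3}
C.~M. Dafermos.
\newblock The second law of thermodynamics and stability.
\newblock {\em Arch. Ration. Mech. Anal.}, 70:167--179, 1979.

\bibitem{D2}
C.~M. Dafermos.
\newblock Continuous solutions for balance laws.
\newblock {\em Ric. Mat.}, 55:79--91, 2006.

\bibitem{DR}
J.~Duchon and R.~Robert.
\newblock Inertial energy dissipation for weak solutions of incompressible Euler and
Navier--Stokes equations.
\newblock {\em Nonlinearity}, 13:249--255, 2000.

\bibitem{EEP}
M.~Ehrnstr\"om, J.~Escher, and L.~Pei.
\newblock A note on the local well-posedness for the Whitham equation.
\newblock In {\em Elliptic and parabolic equations}, pages 63--75. Springer, 2015.

\bibitem{EW}
M.~Ehrnstr\"om and E.~Wahl\'en.
\newblock On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 36:1603--1637, 2019.

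\bibitem{E}
L.~C. Evans.
\newblock Adjoint and compensated compactness methods for Hamilton--Jacobi PDE.
\newblock {\em Arch. Ration. Mech. Anal.}, 197:1053--1088, 2010.

\bibitem{FS}
K.~Fellner and C.~Schmeiser.
\newblock Burgers--Poisson: a nonlinear dispersive model equation.
\newblock {\em SIAM J. Appl. Math.}, 64:1509--1525, 2004.

\bibitem{F}
A.~F. Filippov.
\newblock {\em Differential equations with discontinuous righthand sides}.
\newblock Kluwer, Dordrecht, 1988.

\bibitem{GN}
K.~Grunert and K.~T. Nguyen.
\newblock On the Burgers--Poisson equation.
\newblock {\em J. Differential Equations}, 261:3220--3246, 2016.

\bibitem{H}
V.~M. Hur.
\newblock Wave breaking in the Whitham equation.
\newblock {\em Adv. Math.}, 317:410--437, 2017.

\bibitem{KLPS}
C.~Klein, F.~Linares, D.~Pilod, and J.-C. Saut.
\newblock On Whitham and related equations.
\newblock {\em Stud. Appl. Math.}, 140:133--177, 2018.

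\bibitem{LPS}
F.~Linares, D.~Pilod, and J.-C. Saut.
\newblock Dispersive perturbations of Burgers and hyperbolic equations I: local theory.
\newblock {\em SIAM J. Math. Anal.}, 46:1505--1537, 2014.

\bibitem{MX}
O.~I.~H. M{\ae}hlen and J.~Xue.
\newblock One-sided H\"older regularity of global weak solutions of negative order
dispersive equations.
\newblock {\em J. Differential Equations}, 364:412--455, 2023.

\bibitem{OP}
S.-J. Oh and F.~Pasqualotto.
\newblock Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation.
\newblock {\em Arch. Ration. Mech. Anal.}, 248, 2024.

\bibitem{O}
O.~A. Ole\u{\i}nik.
\newblock Discontinuous solutions of non-linear differential equations.
\newblock {\em Amer. Math. Soc. Transl. (2)}, 26:95--172, 1963.

\bibitem{SW}
J.-C. Saut and Y.~Wang.
\newblock The wave breaking for Whitham-type equations revisited.
\newblock {\em SIAM J. Math. Anal.}, 54:2295--2319, 2022.

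\bibitem{V}
A.~Vasseur.
\newblock Strong traces for solutions of multidimensional scalar conservation laws.
\newblock {\em Arch. Ration. Mech. Anal.}, 160:181--193, 2001.

\bibitem{W}
G.~B. Whitham.
\newblock Variational methods and applications to water waves.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 299:6--25, 1967.

\end{thebibliography}
\end{document}
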